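\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}

\def\rd{\overset{\circ}{Ric}}
\def\SS{{\mathbb S}}
\def\RR{{\mathbb R}}
\def\RP{{\mathbb{RP}}}
\def\CP{{\mathbb{CP}}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\title[Shrinking Ricci solitons below the pinching constant $1/24$]{Rigidity of four-dimensional shrinking Ricci solitons\\ below the pinching constant $1/24$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there is a constant $\eps_0<\frac1{24}$ such that $\RR^4$, $\SS^4$, $\RP^4$ and $\CP^2$ are the only four-dimensional shrinking Ricci solitons with $Sec\geq\eps_0R$. Unless the manifold is homeomorphic to $\CP^2$, one can take $\eps_0=\frac3{80}$. Both results require only the corresponding bound on the second intermediate Ricci curvature. On orbifolds, no constant smaller than $\frac1{24}$ forces a soliton to be Einstein.
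\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53C24, 53C25}

\section{Introduction}

This paper is concerned with four-dimensional gradient shrinking Ricci solitons, that is, connected Riemannian manifolds $(M^4,g)$ on which
$$
Ric+\nabla^2f=\lambda\,g
$$
for a smooth function $f$ and a constant $\lambda>0$. We write $Sec$ for the sectional curvature and $R$ for the scalar curvature. The notation $Ric_2\geq H$ means that $Sec(e_1,e_2)+Sec(e_1,e_3)\geq H$ for all orthonormal $e_1,e_2,e_3$. Thus $Sec\geq\eps R$ implies $Ric_2\geq2\eps R$.

Einstein four-manifolds with $Sec\geq\eps R>0$ were classified, for suitable $\eps<\frac1{24}$, by D.~Yang \cite{yang} and E.~Ribeiro \cite{rib}, among others. A classification assuming only $Sec>0$ has been announced in \cite{oai}.

Much less is known for solitons. G.~Catino \cite{cat} proved that a complete shrinker with $Sec\geq\frac1{24}R$ is flat, or is $\SS^4$, $\RP^4$ or $\CP^2$ with its standard metric. He asked whether, for a given $\eps>0$, there are non-Einstein examples with $Sec\geq\eps R$. Recently X.~Cao and J.-Y.~Wu \cite{caowu} obtained the classification under the assumption $Ric_2\geq2\eps R$ with $\eps>\frac1{24}$. Both hypotheses imply non-negative isotropic curvature, a case treated by X.~Li, L.~Ni and K.~Wang \cite{lnw}. This algebraic implication fails for every $\eps<\frac1{24}$. Other rigidity theorems, as in \cite{crw,caowu}, assume in addition a lower bound on $R/\lambda$ or an integral condition on the Weyl tensor.

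We show that the classification persists below $\frac1{24}$, with no additional assumption.

\begin{teo}\label{t-main}
There is a constant $\eps_0<\frac1{24}$ with the following property. Every four-dimensional complete gradient shrinking Ricci soliton with $Sec\geq\eps_0R$, or more generally with $Ric_2\geq2\eps_0R$, is isometric, up to scaling, to $\RR^4$, $\SS^4$, $\RP^4$ or $\CP^2$ with its standard metric.
\end{teo}

Apart from one topological type, the constant is explicit.

\begin{teo}\label{t-expl}
Let $(M^4,g)$ be a complete gradient shrinking Ricci soliton with $Sec\geq\frac3{80}R$, or more generally with $Ric_2\geq\frac3{40}R$. Then either $(M^4,g)$ is isometric, up to scaling, to the standard $\RR^4$, $\SS^4$ or $\RP^4$, or $M^4$ is homeomorphic to $\CP^2$.
\end{teo}

The next statement explains why $\CP^2$ needs a separate argument.

\begin{prop}\label{p-orb}
For every $\eps\in(0,\frac1{24})$ there is a compact four-dimensional orbifold carrying a non-Einstein gradient shrinking Ricci soliton with $Sec\geq\eps R>0$.
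\end{prop}

These examples are known K\"ahler--Ricci solitons on weighted projective planes (see \cite{fik,ltf}); we only observe that their curvature can be arbitrarily close to that of $\CP^2$. Consequently Theorem \ref{t-main} cannot be proved by pointwise estimates and integration by parts alone, as in \cite{cat,caowu}, since these remain valid on orbifolds. On $\CP^2$ we use a compactness argument and the local rigidity theorem of K.~Kr\"oncke \cite{kro}. For this reason we do not obtain a numerical value for $\eps_0$. We also leave open whether $Sec>0$ is sufficient.

The proof of Theorem \ref{t-expl} is based on truncating the largest eigenvalues of the half Weyl tensors $W^\pm$ at a level where the two resulting functions have disjoint positivity sets. A Hardy and a Poincar\'e inequality force one of them to vanish. The Yamabe inequality then shows that the other can survive only if the signature is non-zero. The idea of coupling $W^+$ and $W^-$ through a first eigenvalue goes back to \cite{yang} and is applied to solitons in \cite{caowu}. Our differential inequality is a variant of one for $|W^+|-R/\sqrt{24}$ due to X.~Cao, E.~Ribeiro and H.~Wondo \cite{crw}, and the use of the Yamabe constant follows M.~Gursky \cite{gur} and Catino \cite{cat2}.

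\section{Estimates on four-manifolds with positive intermediate Ricci curvature}

Let $(M^4,g)$ be oriented, with $R>0$. We normalize the curvature operator to be the identity on the unit sphere. With respect to $\Lambda^2=\Lambda^+\oplus\Lambda^-$ it has the form
$$
\begin{pmatrix}W^++\frac R{12}I&B\\ B^*&W^-+\frac R{12}I\end{pmatrix},
\qquad |\rd|^2=4|B|^2,
$$
where $\rd$ is the traceless Ricci tensor and the blocks carry the Hilbert--Schmidt norm. Let $w_\pm\geq0$ be the largest eigenvalue of $W^\pm$, and set
$$
x=\frac{6w_+}R,\quad y=\frac{6w_-}R,\quad
p=\frac{\sqrt{24}\,|W^+|}R,\quad q=\frac{\sqrt{24}\,|W^-|}R,\quad
\beta=\frac{16|B|^2}{R^2}.
$$
Since $|W^\pm|^2\geq\frac32w_\pm^2$, we have $p\geq x$ and $q\geq y$. The isotropic curvature is positive exactly when $x,y<1$.

\begin{prop}\label{p-est}
Suppose that $Ric_2\geq2\eps R$ with $0<\eps<\frac1{12}$, and put $c=1-12\eps$. Then $3\eps R\,g\leq Ric\leq R\,g$ and
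\begin{equation}\label{e-a}
x+y\leq2c,\qquad \beta\leq\frac{(4c+x+y)^2}{36}\leq c^2 .
\end{equation}
At points where $x\geq c$, setting $d=2c-x$, we also have
\begin{equation}\label{e-b}
\beta\leq\frac23xd+\frac13xy+\frac16d^2\leq xd+\frac16d^2 .
\end{equation}
\end{prop}

\begin{proof}
The lower bound on $Ric$ follows by adding the hypothesis over the three pairs in an orthonormal basis of $e_1^\perp$. The upper bound follows from $Ric>0$.

Regard $u=6W^+/R$ and $v=6W^-/R$ as quadratic forms and $T=12B/R$ as a bilinear form on $\Lambda^+\times\Lambda^-$, so that $\beta=|T|^2/9$. Let $\{\xi_i\}$ and $\{\eta_i\}$ be orthonormal bases of $\Lambda^+$ and $\Lambda^-$. The map $SO(4)\to SO(3)\times SO(3)$ is onto. Hence, after possibly changing the signs of $\xi_3$ and $\eta_3$, there is an orthonormal frame with $e_1\wedge e_{i+1}=(\xi_i+\eta_i)/\sqrt2$. In this frame
$$
\frac{12}R\big(Sec(e_1,e_2)+Sec(e_1,e_3)\big)=2-u(\xi_3)-v(\eta_3)+T(\xi_1,\eta_1)+T(\xi_2,\eta_2).
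$$
The signs of $\xi_1$ and $\xi_2$ are arbitrary, so for all orthonormal bases
\begin{equation}\label{e-frame}
|T(\xi_1,\eta_1)|+|T(\xi_2,\eta_2)|\leq2c-u(\xi_3)-v(\eta_3).
\end{equation}
In particular $x+y\leq2c$. Next choose bases in which $T$ is diagonal, with entries $0\leq t_1\leq t_2\leq t_3$. Adding two instances of \eqref{e-frame} and using that $u$ and $v$ are traceless, we get
$$
2|T|\leq(t_1+t_3)+(t_2+t_3)\leq4c+u(\xi_3)+v(\eta_3)\leq4c+x+y .
$$
This proves \eqref{e-a}.

Now assume $x\geq c$. Take an eigenbasis of $u$ with $u(\xi_3)=x$ and $u(\xi_2)\geq-x/2$. Then $|T|^2=|T'|^2+\rho^2$, where $T'$ is the restriction of $T$ to $\xi_3^\perp\times\Lambda^-$ and $\rho=|T(\xi_3,\cdot)|$. Being traceless, $v$ vanishes on the elements of some orthonormal basis $\{\eta_j\}$. By \eqref{e-frame}, the restriction of $T$ to $\xi_3^\perp\times\eta_j^\perp$ has norm at most $d$. Squaring and summing over $j$ gives $2|T'|^2\leq3d^2$.

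To estimate $\rho$, choose a unit vector $\eta$ with $T(\xi_3,\eta)=\rho$, and choose the sign of $\xi_2$ so that $T(\xi_2,\eta)\geq0$. The trace of $v$ on $\eta^\perp$ is at least $-y$, so there is a unit vector $\eta'\perp\eta$ with $v(\eta')\geq-y/2$. For $t\in(0,1]$ consider the orthonormal pair
$$
\xi=t\,\xi_3+\sqrt{1-t^2}\,\xi_2,\qquad \xi'=\sqrt{1-t^2}\,\xi_3-t\,\xi_2 .
$$
By \eqref{e-frame},
$$
t\rho\leq T(\xi,\eta)\leq2c-u(\xi')-v(\eta')\leq d+\frac y2+\frac32xt^2 .
$$
Since $y\leq d\leq x$, we have $d+\frac y2\leq\frac32x$, and optimizing over $t\in(0,1]$ yields $\rho^2\leq6x(d+\frac y2)$. Together with the bound on $T'$ and $y\leq d$, this proves \eqref{e-b}.
\end{proof}

If $M^4$ is compact, its Euler characteristic and signature are given by
\begin{equation}\label{e-top}
192\pi^2\chi=\int R^2(1-3\beta+p^2+q^2)\,dV,\qquad
288\pi^2\tau=\int R^2(p^2-q^2)\,dV .
\end{equation}
The Yamabe constant $Y$ of $g$ is positive, and for every Lipschitz function $\phi$
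\begin{equation}\label{e-yam}
Y\Big(\int\phi^4\,dV\Big)^{1/2}\leq\int\big(6|\nabla\phi|^2+R\phi^2\big)\,dV .
\end{equation}
By \eqref{e-top}, the integral of $R^2-12|\rd|^2=R^2(1-3\beta)$ is conformally invariant. Evaluating it on a Yamabe minimizer gives Gursky's inequality \cite{gur}
\begin{equation}\label{e-gur}
\int R^2(1-3\beta)\,dV\leq Y^2 .
\end{equation}
Finally, by the Bochner formula, a self-dual harmonic two-form $\omega$ satisfies
\begin{equation}\label{e-boch}
\int\Big(|\nabla\omega|^2+\frac R3(1-x)|\omega|^2\Big)dV\leq0 .
\end{equation}
The same holds for anti-self-dual forms, with $y$ in place of $x$.

\section{Some inequalities for Ricci solitons}

A complete shrinker is either the flat $\RR^4$ or has $R>0$ \cite{prs}. In the second case, if $Ric\geq0$, then $\inf R>0$ by a result of L.~Ni \cite[Proposition 1.1]{ni}. By Proposition \ref{p-est} and Myers' theorem, a non-flat complete shrinker with $Ric_2\geq\frac3{40}R$ is therefore compact, and so is its universal cover.

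Throughout this section $(M^4,g)$ is a compact oriented shrinker with $Ric_2\geq\frac3{40}R$, and
$$
c=\frac{11}{20}.
$$
All the decimal numbers below are exact. With $\Delta_f=\Delta-\nabla_{\nabla f}$, we have the standard identities
\begin{equation}\label{e-sol}
\Delta f=4\lambda-R,\qquad \nabla R=2Ric(\nabla f),\qquad \Delta_fR=2\lambda R-\frac12R^2-8|B|^2 .
\end{equation}
Set $S_+=BB^*$ and $S_-=B^*B$. The traceless parts of Hamilton's equations \cite{ham} for the diagonal blocks of the curvature operator read (see also \cite{caotran})
\begin{equation}\label{e-weyl}
\Delta_fW^\pm=2\lambda W^\pm-6(W^\pm)^2+2|W^\pm|^2I-2S_\pm+\frac23|B|^2I .
\end{equation}

We shall work with the Lipschitz functions
$$
\Phi_+=R\max\{x-c,0\},\qquad \Phi_-=R\max\{y-c,0\},
$$
and with the auxiliary function
$$
\theta(s)=\frac65-\frac3{20}(c-s)\Big(4+\frac1s\Big),\qquad 0<s\leq c .
$$

\begin{lemma}\label{l-trunc}
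Let $\Phi$ be either $\Phi_+$ or $\Phi_-$, and let $s=\Phi/R$. Then
\begin{align}
\int|\nabla\Phi|^2e^{-f}dV&\leq\int_{\{\Phi>0\}}\Big(\frac12\theta(s)R-2\lambda\Big)\Phi^2e^{-f}dV,\label{e-w}\\
\int|\nabla\Phi|^2\,dV&\leq\frac12\int_{\{\Phi>0\}}\big(\theta(s)-1\big)R\,\Phi^2\,dV.\label{e-unw}
\end{align}
\end{lemma}

\begin{proof}
By symmetry we may take $\Phi=\Phi_+$. At a given point, choose a unit eigenvector $\omega$ for $w_+$ and extend it by parallel transport along radial geodesics. The smooth function $\langle W^+\omega,\omega\rangle$ touches $w_+$ from below. From \eqref{e-weyl} and $|W^+|^2\geq\frac32w_+^2$ we obtain, in the barrier sense,
$$
\Delta_fw_+\geq2\lambda w_+-3w_+^2-\frac43|B|^2 .
$$
Locally $w_+$ is the maximum of a compact family of smooth functions, so it is semiconvex. The inequality thus holds almost everywhere, and the singular part of $\Delta w_+$ is non-negative. Hence it holds in the sense of distributions. Combining it with \eqref{e-sol}, we find
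\begin{equation}\label{e-sub}
\Delta_f(6w_+-cR)\geq2\lambda(6w_+-cR)-\frac12R^2N,\qquad N=x^2-c+(1-c)\beta .
\end{equation}
Where $\Phi>0$ we have $x=c+s$ and $d=c-s$. By \eqref{e-b},
$$
\frac65s-N\geq d\Big(x-\frac1{10}\Big)-\frac9{20}d\Big(x+\frac d6\Big)
=d\Big(\frac{129}{800}+\frac58s\Big)\geq\frac3{20}d\,(1+4s).
$$
In other words $N\leq s\,\theta(s)$. Testing \eqref{e-sub} against $\Phi e^{-f}$ gives \eqref{e-w}. Testing it against $\Phi$ gives \eqref{e-unw}, because
\[
-\int\Phi\langle\nabla f,\nabla\Phi\rangle\,dV=\int\Big(2\lambda-\frac R2\Big)\Phi^2\,dV .\qedhere
\]
\end{proof}

The next lemma controls the norms of $W^\pm$ by their largest eigenvalues. It comes from weighted versions of integral formulas in \cite{caotran}.

\begin{lemma}\label{l-norm}
We have
$$
\int R^2p^2\,dV\leq\int R^2\Big(x^3+\frac23\beta x\Big)dV,\qquad
\int R^2q^2\,dV\leq\int R^2\Big(y^3+\frac23\beta y\Big)dV .
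$$
\end{lemma}

\begin{proof}
It suffices to prove the first inequality. Write $W=W^+$, $\sigma=W/\sqrt R$ and
$$
G_0=6\tr W^3-\frac R2|W|^2,\qquad G_1=2\langle W,S_+\rangle .
$$
By \eqref{e-sol} and \eqref{e-weyl},
$$
G_0+G_1=|\nabla W|^2-\frac12\Delta|W|^2+\frac12\operatorname{div}\big(|W|^2\nabla f\big).
$$
Divide by $R$ and integrate by parts. Since $\nabla R=2Ric(\nabla f)$ and $0\leq Ric\leq R\,g$, we get
\begin{equation}\label{e-s1}
\int\frac{G_0+G_1}R\,dV=\int\Big(|\nabla\sigma|^2+|W|^2\,\frac{2R\langle\nabla f,\nabla R\rangle-|\nabla R|^2}{4R^3}\Big)dV\geq\int|\nabla\sigma|^2\,dV .
\end{equation}
Now view the traceless symmetric endomorphism $\sigma$ as a self-dual two-form with values in $\Lambda^+$. The Weitzenb\"ock formula for such forms (see \cite{bou}) gives
$$
2\int|\delta\sigma|^2\,dV=\int\Big(|\nabla\sigma|^2+\frac R2|\sigma|^2-6\tr(W\sigma^2)\Big)dV=\int\Big(|\nabla\sigma|^2-\frac{G_0}R\Big)dV .
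$$
A self-dual form $\alpha$ satisfies $\sum_j|\alpha_{ij}|^2=\frac12|\alpha|^2$ for each $i$. Hence
$$
|\delta\sigma|^2=\sum_j\Big|\sum_{i\neq j}\nabla_i\sigma_{ij}\Big|^2\leq3\sum_{i,j}|\nabla_i\sigma_{ij}|^2=\frac32|\nabla\sigma|^2 ,
$$
so that $-\int G_0/R\,dV\leq2\int|\nabla\sigma|^2dV$. With \eqref{e-s1} this yields
$$
\int\frac1R\Big(G_0+\frac23G_1\Big)dV\geq0 .
$$
Finally, $\tr W^3=3w_+(w_+^2-\frac12|W|^2)$ and $\langle W,S_+\rangle\leq w_+|B|^2$. Therefore
$$
\frac{48G_0}{R^3}=4x^3-3xp^2-p^2\leq x^3-p^2,\qquad \frac{48G_1}{R^3}\leq\beta x,
$$
and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{t-expl}}

We may assume that $g$ is not flat. Until the last step we replace $M^4$ by its universal cover, which is compact and orientable. As before, $c=\frac{11}{20}$.

\medskip
\noindent{\em Step 1: one of the functions $\Phi_\pm$ vanishes identically.}
For every Lipschitz function $\phi$, expanding $\int|\nabla\phi-\phi\nabla f|^2e^{-f}dV\geq0$ and using $\Delta f=4\lambda-R$ gives the Hardy inequality
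\begin{equation}\label{e-hardy}
\int R\phi^2e^{-f}dV\leq\int\big(|\nabla\phi|^2+4\lambda\phi^2\big)e^{-f}dV .
\end{equation}
Suppose that neither $\Phi_+$ nor $\Phi_-$ vanishes identically. Their positivity sets are disjoint, because $x+y\leq2c$. As $M^4$ is connected, for each of them there is a non-empty open set on which $0<s<c$, and hence $\theta(s)<\frac65$. Since $\theta\leq\frac65$ on $(0,c]$, inequalities \eqref{e-w} and \eqref{e-hardy} give
$$
\int|\nabla\Phi_\pm|^2e^{-f}dV<\int\Big(\frac35R-2\lambda\Big)\Phi_\pm^2e^{-f}dV
\leq\int\Big(\frac35|\nabla\Phi_\pm|^2+\frac25\lambda\Phi_\pm^2\Big)e^{-f}dV .
$$
Choose $t>0$ so that $\phi=\Phi_+-t\Phi_-$ satisfies $\int\phi\,e^{-f}dV=0$. By disjointness,
$$
\int|\nabla\phi|^2e^{-f}dV<\lambda\int\phi^2e^{-f}dV .
$$
This is impossible: since $Ric+\nabla^2f=\lambda g$, the first non-zero eigenvalue of $-\Delta_f$ is at least $\lambda$ \cite{be}.

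From now on we choose the orientation so that $y\leq c$ on $M^4$.

\medskip
\noindent{\em Step 2: a pointwise inequality.}
Let $s=x-c$. Define $V=\max\{3\theta(s)-2,0\}$ where $s>0$, and $V=0$ elsewhere. We claim that
\begin{equation}\label{e-point}
V^2<E:=1-(3+2y)\beta+\frac32(x^2+y^2)-3y^3 .
\end{equation}
We first check that $E>0$. By \eqref{e-a},
$$
36\beta\leq(2.2+y+x)^2\leq\frac{13}{12}(2.2+y)^2+13x^2 .
$$
Since $\frac{13}{36}(3+2y)\leq\frac32$ for $y\leq c$, it follows that
$$
E\geq1-\frac{13}{432}(3+2y)(2.2+y)^2+\frac32y^2-3y^3\geq0.56-0.69y+1.14y^2-3.07y^3 .
$$
The last polynomial is decreasing and exceeds $0.01$ at $y=0.55$. Thus $E>0$.

Next,
$$
3\theta(s)-2=1.06+1.8s-\frac{0.2475}s .
$$
This is negative for $0<s\leq0.1$, so it remains to prove \eqref{e-point} for $s>0.1$. We have $V\leq3s$, because $1.2s+0.2475/s\geq2\sqrt{0.297}>1.06$. Moreover $y\leq d=c-s<0.45$, so $\frac32y^2-3y^3\geq0$, and \eqref{e-b} gives $\beta\leq1.1d-\frac56d^2$. Hence
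\begin{align*}
E-V^2&\geq1-(3+2d)\Big(1.1d-\frac56d^2\Big)+\frac32(1.1-d)^2-9(0.55-d)^2\\
&=0.0925+d\,(3.3-7.2d)+\frac53d^3>0 .
\end{align*}

\medskip
\noindent{\em Step 3: if $\Phi_+\not\equiv0$, then $\tau>0$.}
From \eqref{e-yam} and \eqref{e-unw} we obtain
$$
Y\Big(\int\Phi_+^4\,dV\Big)^{1/2}\leq\int RV\Phi_+^2\,dV ,
$$
so $Y^2\leq\int R^2V^2dV$ by the Cauchy--Schwarz inequality. Since $p\geq x$ and $q\geq y$,
$$
E\leq(1-3\beta)+\frac32(p^2-q^2)+3\Big(q^2-y^3-\frac23\beta y\Big).
$$
Multiply by $R^2$ and integrate. By \eqref{e-point}, \eqref{e-gur}, \eqref{e-top} and Lemma \ref{l-norm},
$$
Y^2<\int R^2E\,dV\leq Y^2+432\pi^2\tau .
$$

\medskip
\noindent{\em Step 4: $\chi>2\tau$.}
By \eqref{e-top} and Lemma \ref{l-norm},
$$
192\pi^2(\chi-2\tau)=\int R^2\Big(1-3\beta-\frac13p^2+\frac73q^2\Big)dV\geq\int R^2(1-F)\,dV,
$$
where
$$
F=\Big(3+\frac29x\Big)\beta+\frac13x^3-\frac73y^2 .
$$
If $x\leq c$, then $F\leq3c^2+\frac59c^3=\frac{14399}{14400}<1$. If $c\leq x\leq2c$, we use \eqref{e-b} together with
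$$
3+\frac29x\leq\frac{13}4,\qquad \frac{13}{12}xy-\frac73y^2\leq\frac16x^2,\qquad \frac13x^3\leq\frac38x^2 .
$$
Since $x+d=1.1$, these give
$$
F\leq\frac{13}{24}(x^2+4xd+d^2)\leq\frac{13}{16}(x+d)^2<1 .
$$
Thus $F<1$ everywhere, and $\chi>2\tau$.

\medskip
\noindent{\em Step 5: conclusion.}
If $\Phi_+\equiv0$, then $x,y\leq c<1$ and the isotropic curvature is positive. By \cite{lnw}, a complete four-dimensional shrinker with this property is a quotient of the standard $\SS^4$ or $\SS^3\times\RR$. Our compact universal cover is thus a round sphere, and the original manifold is $\SS^4$ or $\RP^4$.

If $\Phi_+\not\equiv0$, then $\tau>0$. Since $y<1$, \eqref{e-boch} gives $b_2^-=0$, so $\chi=2+\tau$. Step 4 now forces $b_2=\tau=1$. By Freedman's theorem \cite{fre}, the universal cover is homeomorphic to $\CP^2$. Every homeomorphism of $\CP^2$ has Lefschetz number $1$ or $3$, and hence a fixed point, so the covering is trivial.\qed

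\section{Proof of Theorem \ref{t-main}}

We use the following result of Kr\"oncke \cite[Theorem 1.3]{kro} (see also \cite{lizhang}): {\em the Fubini--Study metric on $\CP^2$ has a $C^\infty$-neighbourhood in which every shrinking Ricci soliton is homothetic to it.}

Suppose that Theorem \ref{t-main} is false. Then there are numbers $\eps_i\nearrow\frac1{24}$, with $\eps_i\geq\frac3{80}$, and complete shrinkers $(M_i,g_i,f_i)$ with $Ric_2\geq2\eps_iR$ which are not in the list. By Theorem \ref{t-expl}, each $M_i$ is homeomorphic to $\CP^2$. We normalize so that $\lambda=\frac12$ and $R+|\nabla f|^2=f$. We omit the index $i$ and denote by $C$ positive constants independent of it.

By \eqref{e-a}, we have $|Rm|\leq CR$ and $1-3\beta\geq\frac{37}{400}$. Using \eqref{e-top} with $\chi=3$, then \eqref{e-gur} and Aubin's bound $Y\leq Y(\SS^4)$, we obtain
$$
C^{-1}\leq\int R^2\,dV\leq\frac{400}{37}Y^2\leq C .
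$$
Since $\int R\,dV=2\Vol(M)$, it follows that $\Vol(M)\leq C$.

Let $o$ be a minimum point of $f$. Then $f(o)=R(o)\leq2$, and $|\nabla\sqrt f|\leq\frac12$ gives
\begin{equation}\label{e-growth}
R\leq f\leq\Big(\sqrt2+\frac12\dist(o,\cdot)\Big)^2 .
\end{equation}
Apply \eqref{e-yam} to a cut-off function which equals $1$ on $B_{1/2}(o)$ and vanishes outside $B_1(o)$. By \eqref{e-growth} and the Bishop--Gromov inequality,
$$
\big(\Vol B_{1/2}(o)\big)^{1/2}\leq C\Vol B_1(o)\leq16\,C\Vol B_{1/2}(o).
$$
Thus $\Vol B_1(o)\geq C^{-1}$. If $z$ is a point at distance $D\geq2$ from $o$, then $B_1(o)$ is contained in $B_{D+1}(z)\setminus B_{D-1}(z)$. By the Bishop--Gromov inequality again,
$$
C^{-1}\leq\Vol B_1(o)\leq\Big(\frac{(D+1)^4}{(D-1)^4}-1\Big)\Vol(M)\leq\frac CD .
$$
Hence the diameter is uniformly bounded, and by \eqref{e-growth} so are $f$ and $|Rm|$.

Cheeger's lemma now bounds the injectivity radius from below. Shi's estimates, applied to the self-similar Ricci flow, bound all derivatives of the curvature, and the soliton equation bounds all derivatives of $f$. Therefore a subsequence converges smoothly, up to diffeomorphisms, to a shrinker $(M_\infty,g_\infty)$. The limit is homeomorphic to $\CP^2$, so it has $R>0$, and it satisfies $Ric_2\geq\frac1{12}R$.

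Orient $M_\infty$ so that $b_2^+=1$, and apply Proposition \ref{p-est} with $c=\frac12$. Since $x\leq1$, \eqref{e-boch} shows that a non-zero self-dual harmonic form is parallel. Hence $g_\infty$ is K\"ahler and $x\equiv1$. Then \eqref{e-a} and \eqref{e-b} give $y\equiv0$ and $\beta\equiv0$. A K\"ahler--Einstein surface with $W^-=0$ has constant holomorphic sectional curvature, so $g_\infty$ is a Fubini--Study metric. By Kr\"oncke's theorem the same is true of $g_i$ for large $i$ in the subsequence, which is a contradiction.\qed

\section{Proof of Proposition \ref{p-orb}}

We use the Calabi ansatz, as in \cite{fik}. Write the unit round metric of $\SS^3$ as $\vartheta^2+h$, where $\vartheta$ is the Hopf connection form. For a positive function $\psi(t)$, the metric
$$
g=\frac{dt^2}{4\psi}+\psi\,\vartheta^2+t\,h
$$
is K\"ahler and $U(2)$-invariant. In an adapted unitary frame, its curvature tensor is determined linearly by the sectional curvatures
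\begin{equation}\label{e-curv}
K_1=-2\psi'',\qquad K_2=\frac{4(t-\psi)}{t^2},\qquad K_3=-\Big(\frac\psi t\Big)'
\end{equation}
of the radial complex line, the horizontal complex line and the mixed planes. On these two lines the Ricci tensor has eigenvalues $K_1+2K_3$ and $K_2+2K_3$, and the Hessian of $f=at$ has eigenvalues $2a\psi'$ and $2a\psi/t$. Hence $Ric+\nabla^2f=6g$ provided that
$$
\psi'+\Big(\frac1t-a\Big)\psi=2-3t .
$$
We take the solution
$$
\psi_a(t)=\frac{e^{at}}t\int_0^te^{-ar}r(2-3r)\,dr .
$$
The function $\psi_a(t)/t$ is entire in $(a,t)$ and equals $1$ at $t=0$, so the metric closes up smoothly at $t=0$ by adding a point. For $a=0$ we get $\psi_0=t(1-t)$, the Fubini--Study metric, which has $R=24$ and $\min Sec=1$.

For small $a$, the implicit function theorem shows that the first positive zero of $\psi_a$ is $t_a=1+\frac a{12}+O(a^2)$. At $t=t_a$ the Hopf circles collapse with cone angle $2\pi\gamma_a$, where
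$$
\gamma_a=-\psi_a'(t_a)=3t_a-2=1+\frac a4+O(a^2).
$$
There are thus arbitrarily small $a\neq0$ for which $\gamma_a=k/l$ is rational. The quotient by the subgroup $\mathbb Z_k$ of the Hopf circle has cone angle $2\pi/l$. It is therefore a compact orbifold shrinker, and it is not Einstein because $f$ is not constant.

As $a\to0$, the functions \eqref{e-curv} converge uniformly on $[0,t_a]$ to their Fubini--Study values $4$, $4$, $1$. Hence $R>0$ for small $a$, and $\min(Sec/R)\to\frac1{24}$.\qed

\end{document}
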